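\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\hh}{\mathcal H}
\newcommand{\ind}{\{1,\dots,m\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\ff}{\mathbf f}
\newcommand{\VV}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Aubry sets for weakly coupled systems: a short proof]{A short proof of the Aubry set theorem\\ for weakly coupled Hamilton--Jacobi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

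\begin{abstract}
Davini and Zavidovique proved that a weakly coupled system of convex Hamilton--Jacobi equations on the torus has an Aubry set. No critical subsolution is strict on this set, some are smooth and strict everywhere else, and critical sub and supersolutions can be compared through their values on it. We give a short proof of these results under the same assumptions. It combines Perron's construction with one inequality for mollified subsolutions. The smooth strict subsolutions are obtained by a single convolution with variable radius.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the {\em weakly coupled system}
\begin{equation}\label{system}
H_i(x,Du_i)+\sum_{j=1}^m b_{ij}(x)u_j(x)=a\quad\hbox{in $\T^N$},\qquad i\in\ind.
\end{equation}
Here $a\in\R$, the Hamiltonians are continuous, and convex and coercive in the momentum, and the matrix $B(x)=(b_{ij}(x))$ is continuous and irreducible, with nonpositive off--diagonal entries and zero row sums. Viscosity solutions exist for exactly one value of $a$, called {\em critical}, see \cite{CLLN,MT,DZ}.

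The PDE side of weak KAM theory \cite{FS04,FS05} was carried over to the critical system by Davini and Zavidovique \cite{DZ}. In their definition, a point $y$ lies in the {\em Aubry set} $\A$ if the largest critical subsolution whose $i$--th component vanishes at $y$ is a solution. Their main result consists of the following statements \cite[Proposition 3.4 and Theorems 3.12, 3.13, 4.2, 5.5]{DZ}. The set $\A$ is independent of $i$, closed and nonempty. No component of a critical subsolution is strict at a point of $\A$, whereas the critical subsolutions that are smooth and strict outside $\A$ are dense among all critical subsolutions. Finally, a critical subsolution lies below a critical supersolution as soon as, at each point of $\A$, one of its components does. We prove these statements in Theorems \ref{thm char}, \ref{thm strict}, \ref{thm smooth} and \ref{thm comparison}. The existence of critical solutions, the rigidity of subsolutions on $\A$ and the extension of their traces \cite[Theorems 2.12, 5.1, 5.7]{DZ} follow in a line or two each.

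The proof in \cite{DZ} starts by doubling the variables. It then treats the independence of $i$, and characterizes $\A$ by means of a first local regularization. A second local regularization and a gluing by partitions of unity produce smooth subsolutions, from which comparison is deduced. Existence and extension rest on the evolution semigroup, with a fixed point theorem and semiconcavity estimates. Later work has added a probabilistic description of $\A$ \cite{MSTY,ISZ} and a construction of solutions through scalar discounted equations \cite{SZ}; these papers take the basic properties of $\A$ from \cite{DZ}. A comparison theorem in terms of Mather measures is proved in \cite{Te}, for $C^2$ Hamiltonians and constant symmetric coupling.

Our argument keeps track of the amount $\ff(x)\geqslant0$ by which a subsolution satisfies its inequalities, which we call a {\em margin}. We mollify the subsolution at all radii $t$, obtaining a function $\VV(x,t)$, and use one consequence of Jensen's inequality, Lemma \ref{lemma moll}, in two ways. Letting $t\to0$ gives a strong maximum principle: where one component of a subsolution touches a supersolution from below, all components touch {\em and the whole margin vanishes}. The last conclusion is what shortens the theory. It yields at once the independence of $i$ and the absence of strict subsolutions on $\A$, and it gives comparison without any smooth subsolution. Restricting $\VV$ to a graph $t=r(x)$, with $r$ vanishing exactly on $\A$, gives the smooth subsolutions with no gluing. All the solutions we need come from one application of Perron's method, so the evolution system does not appear.

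The individual devices have known sources. The maximum principle without margin is \cite[Proposition 2.3]{DZ}, and contact between a strict subsolution and a solution is excluded in \cite[Section 4]{SZ} by means of Clarke gradients. The bump construction goes back to \cite{IsPerron}, and countable averages of subsolutions to \cite{FS04,FS05}; both are used in \cite{DZ}. Strictness is expressed through a potential in \cite{Be}, and convex combination with a strict subsolution is the uniqueness argument of \cite{IsEik}. Mollifiers with variable radius are due to Burenkov \cite{Bu} and are applied to degenerating convex constraints in \cite{HPR}; the radius is built as in \cite{Wh}. What we contribute is the reduction of the theory to Lemmas \ref{lemma moll} and \ref{lemma perron}. No result on systems is assumed. We do not revisit the examples of \cite{DZ}, nor its two complements on the semigroup and on strictly convex Hamiltonians (Propositions 3.14 and 4.4).

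Section \ref{sec prelim} collects the assumptions and the textbook facts we use. Section \ref{sec critical} contains the mollification inequality, the maximum principle and the definition of the critical value. The Aubry set is characterized in Section \ref{sec aubry}, and subsolutions are smoothed in Section \ref{sec reg}. Rigidity, comparison and extension occupy Section \ref{sec comparison}.

\numberwithin{equation}{section}

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
We write $d$ for the distance on the flat torus $\T^N$, and $D^+u(x)$, $D^-u(x)$ for the super and subdifferential of a continuous function $u$. Inequalities and suprema in $\R^m$ are taken componentwise. We set $\one=(1,\dots,1)^T$ and $\osc\xi=\max_i\xi_i-\min_i\xi_i$. A {\em modulus} is an increasing homeomorphism of $[0,+\infty)$; every continuous function on a compact metric space has a modulus of continuity of this kind. We fix a smooth function $\rho\geqslant0$ on $\R^N$, with integral $1$ and support in the unit ball.

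\subsection{Linear algebra}
The matrix $B(x)$ depends continuously on $x\in\T^N$ and satisfies, for every $x$:
\begin{itemize}
\item[(B1)] $b_{ij}(x)\leqslant0$ for $j\neq i$, and $B(x)\one=0$;
\item[(B2)] for each nonempty $I\subsetneq\ind$ there are $i\in I$ and $j\notin I$ with $b_{ij}(x)\neq0$.
\end{itemize}
Irreducibility, that is (B2), enters only through the next lemma.

\begin{lemma}\label{lemma matrix}
Let $x\in\T^N$ and $\xi\in\R^m$.
\begin{itemize}
\item[(i)] If $\xi\notin\R\one$, there is an index $i$ with $\xi_i=\max_j\xi_j$ and $(B(x)\xi)_i>0$.
\item[(ii)] $\max_i(B(x)\xi)_i\geqslant\gamma\osc\xi$, with $\gamma>0$ independent of $x$ and $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
By (B1), $(B(x)\xi)_i=\sum_j|b_{ij}(x)|(\xi_i-\xi_j)$. Applying (B2) to the set of indices where $\xi$ is maximal gives (i). Both sides of (ii) are positively homogeneous in $\xi$ and unchanged by adding multiples of $\one$. So it suffices to consider the compact set of pairs $(x,\xi)$ with $\min_j\xi_j=0$ and $\max_j\xi_j=1$. There the left--hand side is continuous, and positive by (i).
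\end{proof}

\subsection{Weakly coupled systems}
Each $H_i:\T^N\times\R^N\to\R$ is continuous, convex in $p$, and tends to $+\infty$ as $|p|\to\infty$, uniformly in $x$. A continuous function $\uu:\T^N\to\R^m$ is a {\em subsolution} of \eqref{system} if
\[
H_i(x,p)+\big(B(x)\uu(x)\big)_i\leqslant a\qquad\hbox{for all $x$, $i$ and $p\in D^+u_i(x)$}.
\]
It is a {\em supersolution} if the opposite inequality holds for all $p\in D^-u_i(x)$, and a {\em solution} if it is both. The set of subsolutions is denoted by $\hh(a)$. Adding a multiple of $\one$ preserves all these notions. For Lipschitz $\uu$ we set, almost everywhere,
\[
E_i[\uu](x)=H_i\big(x,Du_i(x)\big)+\big(B(x)\uu(x)\big)_i .
\]

We use the following facts about scalar functions and about scalar equations $G(x,u,Du)=0$ with $G$ continuous, see \cite{BCD,Ba}.
\begin{itemize}
\item[(S1)] If $u$ is continuous, then $D^+u(x)\neq\varnothing$ on a dense set. If all these superdifferentials lie in the ball $\{|p|\leqslant\kappa\}$, then $u$ is $\kappa$--Lipschitz.
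\item[(S2)] If $G$ is convex in $p$, a Lipschitz function $u$ is a viscosity subsolution if and only if $G(x,u,Du)\leqslant0$ a.e.
\item[(S3)] Subsolutions are stable under locally uniform convergence of $u$ and $G$. A supremum of subsolutions is a subsolution if it is finite and continuous.
\end{itemize}
By (S2), a Lipschitz function $\uu$ belongs to $\hh(a)$ if and only if $E_i[\uu]\leqslant a$ a.e.\ for every $i$. Recall also that two Lipschitz functions have the same gradient a.e.\ on the set where they coincide.

\section{The critical value}\label{sec critical}

This section provides the estimates on which everything else depends. The first is a compactness property.

\begin{prop}\label{prop bounds}
Let $\mu=\min_{i,x,p}H_i(x,p)$. If $a<\mu$, then $\hh(a)$ is empty. For every $a$ there is $\kappa>0$ such that each $\vv\in\hh(a)$ has $\kappa$--Lipschitz components and satisfies $|v_i(x)-v_j(y)|\leqslant\kappa$ for all $i,j,x,y$.
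\end{prop}

\begin{proof}
Let $\vv\in\hh(a)$. The inequality $(B\vv)_i\leqslant a-\mu$ holds wherever $D^+v_i\neq\varnothing$, hence everywhere by (S1). Lemma \ref{lemma matrix} gives $0\leqslant\gamma\osc\vv(x)\leqslant a-\mu$. Thus $B\vv$ is bounded independently of $\vv$, and by coercivity so are the superdifferentials of each $v_i$. We conclude by (S1) and the bound on $\osc\vv$.
\end{proof}

Since $a$ can be absorbed in the Hamiltonians, we state the next definition and the two results after it for $a=0$. From now on $\kappa$ is the constant attached to $\hh(0)$.

\begin{definition}
Let $\vv\in\hh(0)$. The component $v_i$ is {\em strict at $y$} if $E_i[\vv]\leqslant-\delta$ a.e.\ near $y$, for some $\delta>0$. We call $\vv$ {\em strict} in a set if all its components are strict at every point of that set. A {\em margin} of $\vv$ is a continuous function $\ff:\T^N\to[0,+\infty)^m$ such that
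\[
E_i[\vv]+f_i\leqslant0\quad\hbox{a.e.\ in $\T^N$},\qquad i\in\ind .
\]
\end{definition}

Thus $0$ is always a margin, and $v_i$ is strict at $y$ exactly when $\vv$ has a margin $\ff\leqslant\one$ with $f_i(y)>0$. Margins can be averaged: if $\vv^n\in\hh(0)$ has margin $\ff^n$, both sequences are uniformly bounded, and $\lambda_n\geqslant0$ have sum $1$, then
\begin{equation}\label{eq convex}
\sum_n\lambda_n\vv^n\ \hbox{ belongs to $\hh(0)$ and has margin }\ \sum_n\lambda_n\ff^n .
\end{equation}
Indeed, the first series converges in $W^{1,\infty}$ by Proposition \ref{prop bounds}, and $E_i$ is convex.

Given $\vv\in\hh(0)$, we set
\begin{equation}\label{eq V}
\VV(x,t)=\int_{\R^N}\vv(x-tz)\rho(z)\,\dd z,\qquad x\in\T^N,\ t\geqslant0 .
\end{equation}
Then $\VV(\cdot,0)=\vv$, the function $\VV$ is $C^\infty$ in $\{t>0\}$, and each $V_i$ is $\kappa$--Lipschitz in $x$ and in $t$.

\begin{lemma}\label{lemma moll}
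Let $\vv\in\hh(0)$ have margin $\ff$. There is a modulus $\omega$ such that, for all $i$, $x$, $t>0$ and $|q|\leqslant1$,
\begin{equation}\label{eq moll}
H_i\big(x,D_xV_i(x,t)+q\big)+\big(B(x)\VV(x,t)\big)_i+f_i(x)\leqslant\omega(t+|q|).
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, the left--hand side is at most
\[
\int_{\R^N}\Big[H_i\big(x,Dv_i(x-tz)+q\big)+\big(B(x)\vv(x-tz)\big)_i+f_i(x)\Big]\rho(z)\,\dd z .
\]
The functions $\vv$ and $Dv_i$ are bounded, and $H_i$, $B$, $f_i$ are uniformly continuous on compact sets. So, for a suitable modulus $\omega$, the bracket differs by at most $\omega(t+|q|)$ from $E_i[\vv](x-tz)+f_i(x-tz)$, which is nonpositive for a.e.\ $z$.
\end{proof}

The first application is the strong maximum principle.

\begin{prop}\label{prop contact}
Let $\vv\in\hh(0)$ have margin $\ff$, and let $\uu\geqslant\vv$ be a supersolution of \eqref{system} with $a=0$. If $v_k(y)=u_k(y)$ for some $y$ and $k$, then
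\[
\vv(y)=\uu(y)\qquad\hbox{and}\qquad\ff(y)=0 .
\]
\end{prop}

\begin{proof}
The vector $\xi=\vv(y)-\uu(y)$ has maximal entry $0$. Take any $i$ with $\xi_i=0$, and let $x_t$ minimize $u_i-V_i(\cdot,t)+d(\cdot,y)^2$ on $\T^N$. Since $|V_i(\cdot,t)-v_i|\leqslant\kappa t$, comparing the values at $x_t$ and $y$ gives $d(x_t,y)^2\leqslant2\kappa t$. Hence, for small $t>0$, we have $D_xV_i(x_t,t)+q_t\in D^-u_i(x_t)$ with $|q_t|=2d(x_t,y)\to0$. Subtracting the supersolution inequality from \eqref{eq moll}, we find
\[
\Big(B(x_t)\big(\VV(x_t,t)-\uu(x_t)\big)\Big)_i+f_i(x_t)\leqslant\omega(t+|q_t|).
\]
As $t\to0$ this becomes
\begin{equation}\label{eq contact}
\big(B(y)\xi\big)_i+f_i(y)\leqslant0\qquad\hbox{whenever $\xi_i=0$}.
\end{equation}
As $\ff\geqslant0$, Lemma \ref{lemma matrix}(i) forces $\xi\in\R\one$, that is $\xi=0$. Then \eqref{eq contact} applies to every $i$ and gives $\ff(y)=0$.
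\end{proof}

The {\em critical value} is $c=\inf\{a\in\R:\hh(a)\neq\varnothing\}$.

\begin{prop}\label{prop critical}
The value $c$ is finite, $\hh(c)\neq\varnothing$, and \eqref{system} has no solution for $a\neq c$.
\end{prop}

\begin{proof}
We have $\mu\leqslant c\leqslant\max_{i,x}H_i(x,0)$. Take $a_n\downarrow c$ and $\vv^n\in\hh(a_n)\subseteq\hh(a_1)$ with $v_1^n(0)=0$. By Proposition \ref{prop bounds}, Ascoli's theorem and (S3), a subsequence converges to some $\vv\in\hh(c)$. If $\uu$ solves \eqref{system}, then $a\geqslant c$. For the Hamiltonians $H_i-a$, the function $\vv$ is a subsolution with margin $(a-c)\one$, and after adding a multiple of $\one$ it touches $\uu$ from below. Proposition \ref{prop contact} gives $a=c$.
\end{proof}

\section{The Aubry set}\label{sec aubry}

We now subtract $c$ from the Hamiltonians, so that $c=0$, and call {\em critical} the solutions, subsolutions and supersolutions of \eqref{system} with $a=0$. The {\em Ma\~n\'e matrix} of \cite{DZ} is
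\[
\Phi_{i,j}(y,x)=\sup_{\vv\in\hh(0)}\big(v_i(x)-v_j(y)\big).
\]
Its columns are instances of a more general envelope. For $\vv\in\hh(0)$ and a nonempty closed set $K\subseteq\T^N\times\ind$, let
\[
\vv^K=\sup\big\{\zz\in\hh(0)\,:\,z_i(x)\leqslant v_i(x)\ \hbox{for all $(x,i)\in K$}\big\}.
\]
Since $\hh(0)$ is invariant under addition of multiples of $\one$,
\begin{equation}\label{eq mane}
\vv^{\{(y,i)\}}=\Phi_{\cdot,i}(y,\cdot)+v_i(y)\one .
\end{equation}

\begin{lemma}\label{lemma perron}
The function $\vv^K$ is a critical subsolution, and $\vv^K\geqslant\vv$ with equality on $K$. Suppose that, for each $(y,i)\in K$, no critical subsolution has its $i$--th component strict at $y$. Then $\vv^K$ is a critical solution.
\end{lemma}

\begin{proof}
By Proposition \ref{prop bounds}, $\uu=\vv^K$ is finite and Lipschitz. As $\vv$ competes in the supremum, $\uu\geqslant\vv$ with equality on $K$. Every competitor $\zz$ satisfies $\zz\leqslant\uu$, so by (B1) its component $z_i$ is a subsolution of the scalar equation
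\[
H_i(x,Dz_i)+b_{ii}(x)z_i+\sum_{j\neq i}b_{ij}(x)u_j(x)=0 .
\]
By (S3) so is $u_i$. Hence $\uu\in\hh(0)$.

Assume that the supersolution test for $u_i$ fails at a point $y$. Then there are $\delta>0$, a small closed ball $U$ centered at $y$, and $\psi\in C^1(U)$ such that $\psi\leqslant u_i$, with equality only at $y$, and
\[
H_i(x,D\psi)+(B\uu)_i\leqslant-2\delta\qquad\hbox{in $U$}.
\]
If $(y,i)\notin K$, we shrink $U$ so that $U\times\{i\}$ misses $K$. Choose $\eps>0$ with $\psi+\eps<u_i$ on $\partial U$ and $\eps\|b_{ii}\|_\infty\leqslant\delta$. Let $\zz$ be the Lipschitz function obtained from $\uu$ by replacing $u_i$ with $\max\{u_i,\psi+\eps\}$ in $U$. Note that $0\leqslant z_i-u_i\leqslant\eps$. On the open set $\{z_i>u_i\}$, which contains $y$, we have $E_i[\zz]\leqslant-\delta$. Outside it, $E_i[\zz]=E_i[\uu]$ a.e. For $j\neq i$, we have $E_j[\zz]\leqslant E_j[\uu]$ because $b_{ji}\leqslant0$.

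Thus $\zz\in\hh(0)$ and $z_i$ is strict at $y$, so that $(y,i)\notin K$ by hypothesis. But then $\zz=\uu$ on $K$, and $\zz$ is a competitor with $z_i(y)>u_i(y)$. This is impossible.
\end{proof}

Together with the maximum principle, this characterizes the points at which the Ma\~n\'e matrix produces solutions.

\begin{theorem}\label{thm char}
For $y\in\T^N$ and $i\in\ind$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi_{\cdot,i}(y,\cdot)$ is a critical solution;
\item[(ii)] no component of any critical subsolution is strict at $y$;
\item[(iii)] no critical subsolution has its $i$--th component strict at $y$.
\end{itemize}
In particular, condition {\rm(i)} does not depend on $i$.
\end{theorem}

\begin{proof}
Assume (i) and let $\vv\in\hh(0)$. The solution \eqref{eq mane} lies above $\vv$, and their $i$--th components agree at $y$. By Proposition \ref{prop contact}, every margin of $\vv$ vanishes at $y$, which proves (ii). Plainly (ii) implies (iii). Finally, (iii) implies (i) by Lemma \ref{lemma perron} and \eqref{eq mane}.
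\end{proof}

\begin{definition}
The {\em Aubry set} $\A$ is the set of points $y\in\T^N$ satisfying the conditions of Theorem \ref{thm char}.
\end{definition}

By (ii), all margins vanish on $\A$. We next find one that vanishes nowhere else.

\begin{theorem}\label{thm strict}
There is $\ww\in\hh(0)$ with a margin $\ff$ such that $f_i>0$ in $\T^N\setminus\A$ for every $i$. The critical subsolutions admitting such a margin are exactly those that are strict in $\T^N\setminus\A$. The set $\A$ is closed and nonempty; in particular, critical solutions exist.
\end{theorem}

\begin{proof}
If $\A=\T^N$ there is nothing to prove. Otherwise, for each $y\notin\A$ and each $i$, Theorem \ref{thm char}(iii) provides a critical subsolution with a margin, bounded by $\one$, whose $i$--th component is positive near $y$. By the Lindel\"of property we can select a sequence $(\ww^n,\ff^n)_{n\geqslant1}$ of these pairs such that, for every $i$, the sets $\{f_i^n>0\}$ cover $\T^N\setminus\A$. Adding multiples of $\one$, we make the $\ww^n$ uniformly bounded. By \eqref{eq convex},
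\[
\ww=\sum_{n\geqslant1}2^{-n}\ww^n\qquad\hbox{and}\qquad\ff=\sum_{n\geqslant1}2^{-n}\ff^n
\]
have the required properties. Such a $\ww$ is strict in $\T^N\setminus\A$. Conversely, if $\vv$ is strict there, we may take $\ww^n=\vv$ for all $n$.

The set $\A=\{f_1=0\}$ is closed. If it were empty, $\ww$ would belong to $\hh(-\delta)$ with $\delta=\min_{i,x}f_i(x)>0$, contradicting $c=0$. For $y\in\A$, the function $\Phi_{\cdot,1}(y,\cdot)$ is a critical solution.
\end{proof}

\section{Regularization}\label{sec reg}

In the second application of Lemma \ref{lemma moll}, the radius of mollification depends on the point and shrinks to zero on $\A$.

\begin{theorem}\label{thm smooth}
Let $\vv\in\hh(0)$ be strict in $\T^N\setminus\A$ and let $\eps>0$. There is $\vv^\eps\in\hh(0)$ such that
\begin{itemize}
\item[(i)] $\max_i\|v_i^\eps-v_i\|_\infty<\eps$, and $\vv^\eps=\vv$ on $\A$;
\item[(ii)] $\vv^\eps$ is $C^\infty$ and strict in $\T^N\setminus\A$.
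\end{itemize}
Critical subsolutions satisfying {\rm(ii)} exist and are uniformly dense in $\hh(0)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm strict}, $\vv$ has a margin whose smallest component $g$ is positive outside $\A$. Let $\omega$ be the corresponding modulus from Lemma \ref{lemma moll}, and set
\[
\eta=\min\big\{1,\ \eps/(2\kappa),\ \omega^{-1}(g/2)\big\}.
\]
This function is continuous, and positive outside $\A$. Take nonnegative functions $\phi_n\in C_c^\infty(\T^N\setminus\A)$, $n\geqslant1$, whose positivity sets cover $\T^N\setminus\A$. Multiplying each by a small positive constant, we arrange that $\|\phi_n\|_{C^n}\leqslant2^{-n}$ and $\phi_n+\kappa|D\phi_n|\leqslant2^{-n}\eta$. Then $r=\sum_n\phi_n$ is smooth on $\T^N$, vanishes exactly on $\A$, and satisfies $r+\kappa|Dr|\leqslant\eta$. With $\VV$ as in \eqref{eq V}, define
\[
\vv^\eps(x)=\VV\big(x,r(x)\big).
\]
This function is Lipschitz, and (i) holds because $|v_i^\eps-v_i|\leqslant\kappa r$. Outside $\A$ it is smooth, with
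\[
Dv_i^\eps(x)=D_xV_i\big(x,r(x)\big)+q,\qquad q=\partial_tV_i\big(x,r(x)\big)Dr(x).
\]
Since $r+|q|\leqslant r+\kappa|Dr|\leqslant\eta\leqslant1$, inequality \eqref{eq moll} gives
\[
E_i[\vv^\eps]\leqslant-g+\omega(\eta)\leqslant-g/2\qquad\hbox{in $\T^N\setminus\A$}.
\]
On $\A$ we have $\vv^\eps=\vv$, hence $E_i[\vv^\eps]=E_i[\vv]\leqslant0$ a.e.\ there. So $\vv^\eps\in\hh(0)$ and (ii) holds.

For the last assertion, let $\vv\in\hh(0)$ be arbitrary and take $\ww$ from Theorem \ref{thm strict}. By \eqref{eq convex}, the first part applies to $(1-\lambda)\vv+\lambda\ww$ for every $\lambda\in(0,1)$, and these functions tend uniformly to $\vv$ as $\lambda\to0$.
\end{proof}

\section{Rigidity and comparison}\label{sec comparison}

The remaining results do not depend on Section \ref{sec reg}. The first says that, on $\A$, one component of a critical subsolution determines the others.

\begin{theorem}\label{thm rigid}
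If $y\in\A$ and $\vv\in\hh(0)$, then $\vv(y)=\Phi_{\cdot,i}(y,y)+v_i(y)\one$ for every $i$. Hence the values at $y$ of any two critical subsolutions differ by a multiple of $\one$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop contact} to $\vv$ and the solution \eqref{eq mane}.
\end{proof}

We turn to the comparison principle.

\begin{theorem}\label{thm comparison}
Let $\vv$ be a critical subsolution and $\uu$ a critical supersolution. Suppose that each $y\in\A$ admits an index $i$ with $v_i(y)\leqslant u_i(y)$. Then $\vv\leqslant\uu$ in $\T^N$. In particular, a critical solution is determined by its values on $\A$.
\end{theorem}

\begin{proof}
Take $\ww$ and $\ff$ from Theorem \ref{thm strict}, and subtract a multiple of $\one$ from $\ww$ so that $\ww\leqslant\vv$. For $\lambda\in(0,1)$, the subsolution $\vv^\lambda=(1-\lambda)\vv+\lambda\ww\leqslant\vv$ has margin $\lambda\ff$. Let $M=\max_{i,x}\big(v_i^\lambda(x)-u_i(x)\big)$ be attained at the point $y$. Proposition \ref{prop contact}, applied to $\vv^\lambda-M\one$ and $\uu$, gives
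\[
\ff(y)=0\qquad\hbox{and}\qquad\vv^\lambda(y)-\uu(y)=M\one .
\]
The first equality shows that $y\in\A$. The second and the hypothesis then give $M\leqslant0$. Thus $\vv^\lambda\leqslant\uu$, and we let $\lambda\to0$.
\end{proof}

Finally, the traces on $\A$ of critical solutions are precisely those of critical subsolutions.

\begin{theorem}\label{thm extension}
Every $\vv\in\hh(0)$ agrees on $\A$ with exactly one critical solution.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma perron} and Theorem \ref{thm char}, the function $\vv^K$ with $K=\A\times\ind$ is such a solution. It is unique by Theorem \ref{thm comparison}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} {\sc M. Bardi and I. Capuzzo-Dolcetta}, {\em Optimal control and viscosity solutions of Hamilton--Jacobi--Bellman equations}, Birkh\"auser, Boston, 1997.

\bibitem{Ba} {\sc G. Barles}, {\em Solutions de viscosit\'e des \'equations de Hamilton--Jacobi}, Springer, Paris, 1994.

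\bibitem{Be} {\sc P. Bernard}, {\em Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup., 40 (2007), pp.~445--452.

\bibitem{Bu} {\sc V. I. Burenkov}, {\em Sobolev spaces on domains}, Teubner, Stuttgart, 1998.

\bibitem{CLLN} {\sc F. Camilli, O. Ley, P. Loreti and V. D. Nguyen}, {\em Large time behavior of weakly coupled systems of first-order Hamilton--Jacobi equations}, arXiv:1104.5658.

\bibitem{DZ} {\sc A. Davini and M. Zavidovique}, {\em Aubry sets for weakly coupled systems of Hamilton--Jacobi equations}, SIAM J. Math. Anal., 46 (2014), pp.~3361--3389. Statements are numbered as in arXiv:1211.1245.

\bibitem{FS04} {\sc A. Fathi and A. Siconolfi}, {\em Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math., 155 (2004), pp.~363--388.

\bibitem{FS05} {\sc A. Fathi and A. Siconolfi}, {\em PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations, 22 (2005), pp.~185--228.

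\bibitem{HPR} {\sc M. Hinterm\"uller, K. Papafitsoros and C. N. Rautenberg}, {\em Variable step mollifiers and applications}, arXiv:1910.02751.

\bibitem{ISZ} {\sc H. Ibrahim, A. Siconolfi and S. Zabad}, {\em Cycle characterization of the Aubry set for weakly coupled Hamilton--Jacobi systems}, arXiv:1604.08012.

\bibitem{IsPerron} {\sc H. Ishii}, {\em Perron's method for Hamilton--Jacobi equations}, Duke Math. J., 55 (1987), pp.~369--384.

\bibitem{IsEik} {\sc H. Ishii}, {\em A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type}, Proc. Amer. Math. Soc., 100 (1987), pp.~247--251.

\bibitem{MSTY} {\sc H. Mitake, A. Siconolfi, H. V. Tran and N. Yamada}, {\em A Lagrangian approach to weakly coupled Hamilton--Jacobi systems}, arXiv:1503.00521.

\bibitem{MT} {\sc H. Mitake and H. V. Tran}, {\em Remarks on the large time behavior of viscosity solutions of quasi-monotone weakly coupled systems of Hamilton--Jacobi equations}, arXiv:1104.4534.

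\bibitem{SZ} {\sc A. Siconolfi and S. Zabad}, {\em Scalar reduction techniques for weakly coupled Hamilton--Jacobi systems}, arXiv:1701.08390.

\bibitem{Te} {\sc K. Terai}, {\em Uniqueness structure of weakly coupled systems of ergodic problems of Hamilton--Jacobi equations}, arXiv:1901.05314.

\bibitem{Wh} {\sc H. Whitney}, {\em Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc., 36 (1934), pp.~63--89.

\end{thebibliography}

\end{document}
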